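\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\rKR}{\overline{\mathrm{KR}}}
\newcommand{\rKH}{\overline{\mathrm{KH}}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}

\title{Deforming $sl_N$-link homology at a basepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct deformations of Khovanov's $sl_3$-link homology beyond the universal family of Mackaay and Vaz, by letting the potential depend on the dot at a basepoint, and we compute their homology. The construction works for all $N$ and all exterior power colors. For a knot $K$ colored by $\Lambda^k$ it gives a spectral sequence from the $sl_N$-homology of $K$ to the sum of the tensor products $\rKR_{M_1}(K)\otimes\cdots\otimes\rKR_{M_k}(K)$ of reduced homologies with $M_1+\cdots+M_k\le N$. The resulting rank inequality is an equality for the trefoil, for every $N$ and $k$. No deformation of the potential alone achieves this.
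\end{abstract}

\maketitle

\section{Introduction}

Building on work of Lee~\cite{Lee} and Gornik~\cite{Go}, Mackaay and Vaz~\cite{MV} defined a deformation $U_{a,b,c}$ of Khovanov's $sl_3$-link homology $\KR_3$~\cite{Kh} for each \emph{potential} $f=X^3-aX^2-bX-c$. Over $\bC$ they found three isomorphism classes. Their main theorem says that, when $f$ has exactly two distinct roots,
\begin{equation}\label{eq:MV}
U_{a,b,c}(L,\bC)\cong\bigoplus_{L'\subseteq L}\KH(L'),
\end{equation}
where $\KH$ is Khovanov's $sl_2$-homology and the summand of $L'$ is shifted in homological degree by $2\lk(L',L\setminus L')$. The quantum filtration turns this into a spectral sequence starting at $\KR_3(L)$. For a knot $K$ its limit is $\KH(K)\oplus\bC$.

Rose and Wedrich~\cite{RW} extended \eqref{eq:MV} to all potentials for the $sl_N$-homology $\KR_N$ of Khovanov and Rozansky~\cite{KR}, and to links colored by exterior powers. Wedrich~\cite{We} did the same for the reduced homology $\rKR_N$, for which separable potentials had been studied by Lewark and Lobb~\cite{LL}. So the limits which can be reached by deforming the potential are completely known. They miss part of the homology even for the trefoil. Its $sl_3$-homology has dimension $7$, whereas \eqref{eq:MV} has dimension $5$. Its $\Lambda^2$-colored $sl_4$-homology has dimension $22$, whereas the largest proper deformation has dimension $18$.

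In the first part of this paper we introduce a larger family of deformations. Choose a basepoint $p$ on a component colored by $\Lambda^k$. The equivariant complex is then a family of complexes over the space of factorizations $f=PQ$ with $\deg P=k$, and $\KR_N$ is the homology of its restriction to the fat point $PQ=X^N$. Deforming the potential moves this fat point to another fiber of the map $(P,Q)\mapsto PQ$. We allow it to break up into pieces lying in \emph{different} fibers.

In the second part we find three such deformations whose pieces lie over very degenerate potentials, and we compute their homology from the theorems quoted above. For a pointed link $L$ and a knot $K$ we obtain spectral sequences
\begin{align}
\KR_3(L)&\ \Longrightarrow\ \rKR_3(L)\oplus\bigoplus_{p\in L'\subseteq L}\KH(L'),\label{eq:A}\\
\KR_N(K)&\ \Longrightarrow\ \KR_{N-1}(K)\oplus\rKH(K),\label{eq:B}\\
\KR_N(K^k)&\ \Longrightarrow\bigoplus_{\substack{M_1,\dots,M_k\ge1\\ M_1+\cdots+M_k\le N}}\rKR_{M_1}(K)\otimes\cdots\otimes\rKR_{M_k}(K).\label{eq:C}
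\end{align}
Here $K^k$ is $K$ colored by $\Lambda^k$ and $\rKH=\rKR_2$. The limit of \eqref{eq:A} admits a further spectral sequence to \eqref{eq:MV}. For a knot, \eqref{eq:A} replaces the summand $\bC$ in \eqref{eq:MV} by all of $\rKR_3(K)$. Similarly, \eqref{eq:B} improves the limit $\KR_{N-1}(K)\oplus\bC$ of Rose and Wedrich, strictly so for every non-trivial knot. Our main result is \eqref{eq:C}, which theorem~\ref{thm:main} states for all colored links. It comes from the differential equation $Xf'-Nf=TQ$, where $T$ is a fixed generic polynomial of degree less than $k$.

In the last part we show that these results are sharp. With $d=\dim\rKH(K)$, the spectral sequence \eqref{eq:C} implies
\begin{equation}\label{eq:D}
\dim\KR_N(K^k)\ \ge\ \sum_{j\ge0}\binom kj\binom{N-k}j d^{\,j}.
\end{equation}
For $k=1$ the bound is $(N-1)d+1$. For alternating knots and large $N$ and $d$, this is about twice the bound $\lfloor N/2\rfloor\dim\KH(K)$ given by \cite{RW}. Using a computation of Wang~\cite{Wa}, we prove that \eqref{eq:D} is an equality for the trefoil for all $N$ and $k$. It follows that, for $0<k<N$, the trefoils are exactly the non-trivial knots whose $\Lambda^k$-colored $sl_N$-homology has the smallest dimension.

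For $N=2$ our inequalities reduce to the familiar $\dim\KH(K)\ge\dim\rKH(K)+1$. The closest other comparison of reduced and unreduced homology that we know of is Lewark's spectral sequence~\cite{Lew}, which gives the opposite estimate $\dim\KR_N(K)\le N\dim\rKR_N(K)$. We do not determine the quantum filtration on the limits, and two further questions are left open at the end.

The reader should know the construction of link homology from foams~\cite{RoW,ETW}. The decomposition theorem which we need is recalled as theorem~\ref{thm:RW}.

\section{Deformations at a basepoint}

All coefficients are complex. Links are oriented and \emph{colored}: each component carries an integer $k\ge0$, standing for $\Lambda^k\bC^N$, and components of color $0$ are deleted. In an \emph{uncolored} link all colors are $1$. Let
$$R=\bC[e_1,\dots,e_N],\qquad \deg e_s=2s,\qquad f=X^N+e_1X^{N-1}+\cdots+e_N.$$
For a diagram $D$ of $L$, let $C(D)$ be the equivariant complex of \cite{RoW,ETW}, normalized to be independent of the framing. We use the following facts about it.
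\begin{itemize}
\item It is a bounded complex of finitely generated graded free $R$-modules. These are direct sums of state spaces of webs, and the differential is a signed sum of undecorated foams.
\item State spaces are defined by the universal construction from an evaluation of closed foams, which is a sum over colorings of the facets by sets of roots of $f$. Each term is a sign, times the value of the decorations at those roots, times a product of powers of differences of roots.
\item Reidemeister moves induce graded homotopy equivalences, given by foams which are identities away from the move.
\end{itemize}
Specializing $f$ to a complex polynomial and taking homology gives $H_f(L)$, and $\KR_N(L)=H_{X^N}(L)$. Up to conventions for gradings and mirror images, $\KR_2=\KH$, and $H_f=U_{a,b,c}$ for uncolored links and $N=3$ (see \cite{MV2,QR,RoW}). The homology $\KR_1$ of an uncolored link is one-dimensional. We put $\KR_M(\emptyset)=\bC$ for all $M\ge0$, and $\KR_M(L)=0$ if some color exceeds $M$.

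\subsection{The complex of a pointed link}

Fix a basepoint $p$ on a component of color $k$, with $1\le k\le N$. We always take $D$ to be the closure of a $(1,1)$-tangle, with $p$ on the closing arc. Let
$$B=\bC[p_1,\dots,p_k,q_1,\dots,q_{N-k}],\qquad\deg p_s=\deg q_s=2s,$$
$$P=X^k+p_1X^{k-1}+\cdots+p_k,\qquad Q=X^{N-k}+q_1X^{N-k-1}+\cdots+q_{N-k}.$$
The equation $f=PQ$ makes $B$ a free $R$-module of rank $\binom Nk$. When $k=1$ we write $P=X-x$.

Let $(-1)^sp_s$ act on $C(D)$ by placing the $s$-th elementary symmetric polynomial on the facet through $p$. In each term of the evaluation formula $P$ becomes a divisor of $f$. Hence the remainder of $f$ on division by $P$ acts as zero, and the quotient defines the action of $Q$. Thus $C(D)$ is a complex of graded $B$-modules.

\begin{lem}\label{lem:free}
The terms of $C(D)$ are graded free $B$-modules. The graded homotopy type of $C(D)$ over $B$ is an invariant of the pointed link.
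\end{lem}

\begin{proof}
Each term is finitely generated and free over $R$, so $e_1,\dots,e_N$ is a regular sequence on it. It therefore has depth $N$ over the polynomial ring $B$ in $N$ variables, and it is free by the Auslander--Buchsbaum formula. Two of our diagrams of the same pointed link are related by Reidemeister moves inside the tangle, and the corresponding foams commute with decorations at $p$.
\end{proof}

\begin{defn}
Let $E$ be a finite-dimensional commutative $\bC$-algebra. A pair of monic polynomials $P,Q\in E[X]$ of degrees $k$ and $N-k$ is the same as a homomorphism $B\to E$. We write $H(L;P,Q)$ for the homology of $C(D)\otimes_BE$. If $E=B/I$ for an ideal $I$ of finite codimension, we also write $H_I(L)$.
\end{defn}

For a complex polynomial $f$, let $I_f\subset B$ be generated by the coefficients of $PQ-f$. Then $H_{I_f}(L)=H_f(L)$. We abbreviate $I_{X^N}$ to $I_0$. Taking $E=\bC$ gives the reduced theories, and in particular
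$$\rKR_N(L)=H(L;X^k,X^{N-k}).$$
If $E$ is a product of algebras, then $H(L;P,Q)$ is the direct sum of the homologies over the factors.

\begin{lem}\label{lem:affine}
Let $\lambda\in E^\times$ and $\mu\in E$. Up to isomorphism, $H(L;P,Q)$ does not change if $P$ and $Q$ are replaced by
$$\lambda^kP\big((X-\mu)/\lambda\big)\qquad\text{and}\qquad\lambda^{N-k}Q\big((X-\mu)/\lambda\big).$$
\end{lem}

\begin{proof}
First let $\mu=0$, and choose a homogeneous basis of $C(D)$ over $B$. The entry of the differential from a basis vector of degree $j$ to one of degree $j'$ is homogeneous of degree $j-j'$. It vanishes if $j-j'$ is odd, and otherwise the substitution multiplies it by $\lambda^{(j-j')/2}$. Rescaling the basis vectors of degree $j$ by $\lambda^{\lfloor j/2\rfloor}$ identifies the two complexes.

Now let $\lambda=1$ and treat $\mu$ as a variable. Let $\tau$ be the automorphism of $B[\mu]$ which adds $\mu$ to all roots of $P$ and $Q$. Let it act on foams by adding $\mu$ to every variable in every decoration. Differences of roots are fixed by $\tau$, so $\tau$ commutes with the evaluation of closed foams. It therefore induces a $\tau$-semilinear automorphism of $C(D)[\mu]$, which commutes with the differential because the latter is undecorated. Specializing to $E$ gives the isomorphism.
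\end{proof}

\subsection{Spectral sequences}

For an ideal $I\subset B$, let $\lead I$ be the ideal spanned by the \emph{leading forms}, i.e.\ the homogeneous parts of highest degree, of the elements of $I$. Filter $B/I$ by degree. The associated graded algebra is $B/\lead I$, so $I$ and $\lead I$ have the same codimension.

\begin{prop}\label{prop:ss}
If $I$ has finite codimension, there is a spectral sequence from $H_{\lead I}(L)$ to $H_I(L)$ whose differentials have homological degree one. For fixed $I$ it is an invariant of the pointed link.
\end{prop}

\begin{proof}
Filter $C(D)\otimes_BB/I$ by the images of the spans of the elements of degree at most $j$. This filtration is finite. By lemma~\ref{lem:free}, its associated graded complex is $C(D)\otimes_BB/\lead I$, and changing the diagram induces a filtered homotopy equivalence.
\end{proof}

\begin{defn}
An ideal $I\subset B$ is a \emph{deformation} if $\lead I=I_0$.
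\end{defn}

Every deformation $I$ thus gives a spectral sequence $\KR_N(L)\Rightarrow H_I(L)$. The classical deformations are the ideals $I_f$. We recognize new ones by the following test.

\begin{lem}\label{lem:test}
Suppose that $I$ has codimension $\binom Nk$ and contains elements whose leading forms generate $I_0$. Then $I$ is a deformation.
\end{lem}

\begin{proof}
We have $I_0\subseteq\lead I$, and both ideals have codimension $\binom Nk$.
\end{proof}

For $k=1$, comparing coefficients in $(X-x)Q=X^N$ gives
\begin{equation}\label{eq:I0}
I_0=\big(q_1-x,\ q_2-x^2,\ \dots,\ q_{N-1}-x^{N-1},\ x^N\big).
\end{equation}

\subsection{The decomposition for a fixed potential}

A \emph{splitting} $(L_1,\dots,L_s)$ of a colored link $L$ consists of $s$ colorings of the underlying link whose sum is the given coloring. For an uncolored link this is an ordered partition into sublinks, which may be empty.

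\begin{thm}[Rose--Wedrich~\cite{RW}, Wedrich~\cite{We}]\label{thm:RW}
Let $f=\prod_{i=1}^s(X-\lambda_i)^{N_i}$, with distinct $\lambda_i\in\bC$.
\begin{enumerate}
\item[(a)] $H_f(L)\cong\bigoplus\,\bigotimes_i\KR_{N_i}(L_i)$, where the sum is over all splittings of $L$. If $k=1$, the summand of $H_f(L)$ over the local factor of $B/I_f=\bC[x]/(f(x))$ at $\lambda_i$ consists of the terms with $p\in L_i$.
\item[(b)] If $P=(X-\lambda_1)\cdots(X-\lambda_k)$ and $Q=f/P$, then
$$H(L;P,Q)\cong\bigoplus\ \bigotimes_{i\le k}\rKR_{N_i}(L_i)\otimes\bigotimes_{i>k}\KR_{N_i}(L_i),$$
where the sum is over the splittings in which the marked component has color $1$ in each of $L_1,\dots,L_k$.
\end{enumerate}
\end{thm}

Part (a) for uncolored links and $N=3$ is the theorem of \cite{MV}. Part (b) is its reduced form. For knots the isomorphisms preserve the homological degree. For links each summand is shifted by an amount determined by the colors and linking numbers, as in \eqref{eq:MV}. We suppress these shifts from now on.

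If $I$ is a maximal ideal, then $\lead I$ is generated by all $p_s$ and $q_s$. Applying proposition~\ref{prop:ss} to the point $(X,X^{M-2}(X-1))$, for $M\ge2$, recovers Wedrich's inequalities for a knot:
\begin{equation}\label{eq:mono}
1=\dim\rKR_1(K)\le\dim\rKR_2(K)\le\dim\rKR_3(K)\le\cdots.
\end{equation}

\section{New deformations and their homology}

In this section we construct the three deformations. The first two keep one fat summand of a classical deformation and move the remaining point. The third one breaks the fat point $I_0$ into distinct points.

\subsection{The case of $sl_3$}

\begin{thm}\label{thm:sl3}
Let $N=3$ and let $L$ be an uncolored pointed link. The ideal
$$I=\big(q_1-x+1,\ q_2-x^2,\ x^2(3x-1)\big)$$
is a deformation, and
$$H_I(L)\cong\rKR_3(L)\oplus\bigoplus_{p\in L'\subseteq L}\KH(L').$$
\end{thm}

\begin{proof}
We have $B/I=\bC[x]/(x^2(3x-1))$, and over this algebra
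$$Q=X^2+(x-1)X+x^2.$$
By \eqref{eq:I0} and lemma~\ref{lem:test}, $I$ is a deformation. The algebra $B/I$ is the product of $\bC$, where $x=1/3$, and $E=\bC[x]/(x^2)$.

At $x=1/3$ we have $P=X-1/3$ and $Q=(X-1/3)^2$. By lemma~\ref{lem:affine} this factor contributes $\rKR_3(L)$.

Over $E$ we have $P=X-x$ and $Q=X(X-1+x)$. Put $\epsilon=x/2$ and
$$P_0=X-\epsilon,\qquad Q_0=(X+\epsilon)(X-1).$$
Then $P_0Q_0=X^2(X-1)$, and $(P_0,Q_0)$ identifies $E$ with the local factor of $B/I_{X^2(X-1)}$ at $0$. By theorem~\ref{thm:RW}(a),
$$H(L;P_0,Q_0)\cong\bigoplus_{p\in L'\subseteq L}\KH(L').$$
The affine map $X\mapsto(1-3\epsilon)X+\epsilon$ sends the roots $\epsilon,-\epsilon,1$ to $x,0,1-x$. So it takes $(P_0,Q_0)$ to $(P,Q)$, and lemma~\ref{lem:affine} completes the proof.
\end{proof}

Proposition~\ref{prop:ss} and theorem~\ref{thm:RW}(b), applied to the point $(X-1,X^2)$, give a spectral sequence from $\rKR_3(L)$ to $\bigoplus_{p\notin L'}\KH(L')$. Hence, for every link and in every homological degree, $H_I(L)$ is at least as large as \eqref{eq:MV}.

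\subsection{Lowering the rank by one}

\begin{thm}\label{thm:step}
For every $N\ge2$ and $k=1$ there is a deformation $I$ such that, for all knots $K$,
$$H_I(K)\cong\KR_{N-1}(K)\oplus\rKH(K).$$
\end{thm}

\begin{proof}
Let $F=X^{N-1}(X-1)$ and let $\xi=(N-1)/N$ be its non-zero critical point. Let $I$ be generated by $x^{N-1}(x-\xi)$ and the coefficients of
$$Q-\frac{F(X)-F(x)}{X-x}.$$
Then $B/I=\bC[x]/(x^{N-1}(x-\xi))$ has dimension $N$, and the leading forms of the generators are the elements in \eqref{eq:I0}. So $I$ is a deformation. Over $B/I$ we have $PQ=F(X)-F(x)$.

On the factor $\bC[x]/(x^{N-1})$ we have $F(x)=0$. This factor is therefore the local factor of $B/I_F$ at $0$, and it contributes $\KR_{N-1}(K)$ by theorem~\ref{thm:RW}(a).

On the factor $x=\xi$ the potential is $F(X)-F(\xi)$. Since $F'(\xi)=0$ and $F''(\xi)=N\xi^{N-2}\ne0$, the root $\xi$ of $P$ has multiplicity exactly two in this potential. By theorem~\ref{thm:RW}(b) the contribution is $\rKR_2(K)$.
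\end{proof}

\subsection{Distinct points}

Now let $N$ and $k$ be arbitrary. Let $\mathcal M$ be the set of sequences $M=(M_1,\dots,M_k)$ of positive integers with $|M|=M_1+\cdots+M_k\le N$. Passing to partial sums identifies $\mathcal M$ with the set of $k$-element subsets of $\{1,\dots,N\}$, so it has $\binom Nk$ elements.

Let $\bC[X]_{<k}$ be the space of polynomials of degree less than $k$. For $M\in\mathcal M$ define
$$\pi_M\colon\bC^k\to\bC[X]_{<k},\qquad \pi_M(x_1,\dots,x_k)=\sum_{i=1}^kM_ix_i\prod_{j\ne i}(X-x_j).$$

\begin{lem}\label{lem:generic}
There is a dense open set of $T\in\bC[X]_{<k}$ such that, for every $M\in\mathcal M$, the fiber $\pi_M^{-1}(T)$ consists of exactly $k!$ points, and the coordinates of each of these points are distinct and non-zero.
\end{lem}

\begin{proof}
The components of $\pi_M$ are homogeneous polynomials of degrees $1,\dots,k$. Suppose that they all vanish at $(x_1,\dots,x_k)$. Then
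$$\sum_i\frac{M_ix_i}{X-x_i}=0.$$
If some coordinate had a value $\xi\ne0$, the residue of the left-hand side at $\xi$ would be $\xi\sum_{x_i=\xi}M_i\ne0$. So the origin is the only common zero, and $\pi_M$ is a finite map of degree $k!$. In characteristic zero its general fiber is reduced. The general fiber also avoids the hypersurface $\prod_ix_i\prod_{i<j}(x_i-x_j)=0$, whose image is a proper closed subset. Finally, $\mathcal M$ is finite.
\end{proof}

Fix such a $T$. To $M\in\mathcal M$ and $(x_1,\dots,x_k)\in\pi_M^{-1}(T)$ we attach the polynomials
\begin{equation}\label{eq:points}
P=\prod_i(X-x_i),\qquad f=X^{N-|M|}\prod_i(X-x_i)^{M_i},\qquad Q=f/P.
\end{equation}

\begin{defn}
Let $Z_T$ be the set of all pairs $(P,Q)$ obtained in this way, and let $J_T\subset B$ be the ideal of functions vanishing on $Z_T$. The \emph{type} of a point of $Z_T$ is the multiset $\{M_1,\dots,M_k\}$.
\end{defn}

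\begin{lem}\label{lem:count}
The number of points of $Z_T$ of a given type equals the number of sequences in $\mathcal M$ with that underlying multiset. In particular, $Z_T$ has $\binom Nk$ points.
\end{lem}

\begin{proof}
The $x_i$ are distinct and non-zero. So $P$ determines them up to order, and $M_i$ is the multiplicity of $x_i$ in $f=PQ$. Conversely, permuting the $M_i$ and the $x_i$ simultaneously changes neither $\pi_M(x_1,\dots,x_k)$ nor $(P,Q)$. Hence each point of $Z_T$ arises from exactly $k!$ choices of $M$ and $(x_1,\dots,x_k)$. By lemma~\ref{lem:generic}, each $M$ also occurs in exactly $k!$ choices.
\end{proof}

\begin{lem}\label{lem:ode}
The ideal $J_T$ is a deformation.
\end{lem}

\begin{proof}
For the polynomials in \eqref{eq:points} we have
$$\frac{Xf'}{f}-N=\sum_iM_i\Big(\frac X{X-x_i}-1\Big)=\sum_i\frac{M_ix_i}{X-x_i}=\frac TP.$$
Therefore $J_T$ contains the coefficients of
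$$X(PQ)'-NPQ-TQ\in B[X].$$
Let $1\le s\le N$. The coefficient of $X^{N-s}$ in $X(PQ)'-NPQ$ is $-se_s$, which has degree $2s$. Since $\deg T<k$, the coefficient of $X^{N-s}$ in $TQ$ is a linear combination of $1$ and the $q_r$ with $r<s$, so it has lower degree. Thus $J_T$ contains elements with leading forms $-e_1,-2e_2,\dots,-Ne_N$, and these forms generate $I_0$. By lemma~\ref{lem:count} the codimension of $J_T$ is $\binom Nk$, so lemma~\ref{lem:test} applies.
\end{proof}

For example, if $N=3$, $k=1$ and $T=1$, the three points have $x=1,\frac12,\frac13$ and potentials $X^2(X-1)$, $X(X-\frac12)^2$ and $(X-\frac13)^3$.

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $L$ be a colored link with a basepoint on a component of color $k$, where $1\le k\le N$. There is a spectral sequence from $\KR_N(L)$ to
$$H_{J_T}(L)\cong\bigoplus_{M\in\mathcal M}\ \bigoplus_{(L_0,\dots,L_k)}\KR_{N-|M|}(L_0)\otimes\rKR_{M_1}(L_1)\otimes\cdots\otimes\rKR_{M_k}(L_k),$$
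where the inner sum is over the splittings of $L$ in which the marked component has color $1$ in each of $L_1,\dots,L_k$. For fixed $T$ it is an invariant of the pointed link.

For a knot this is \eqref{eq:C}. For an uncolored link it reads
$$\KR_N(L)\ \Longrightarrow\ \bigoplus_{M=1}^N\ \bigoplus_{p\in L'\subseteq L}\rKR_M(L')\otimes\KR_{N-M}(L\setminus L').$$
\end{thm}

\begin{proof}
The spectral sequence and its invariance come from proposition~\ref{prop:ss} and lemma~\ref{lem:ode}. The algebra $B/J_T$ is a product of copies of $\bC$ indexed by $Z_T$, so
$$H_{J_T}(L)=\bigoplus_{(P,Q)\in Z_T}H(L;P,Q).$$
At the point \eqref{eq:points}, the roots of $P$ are simple and have multiplicities $M_1,\dots,M_k$ in $f$. The only other possible root of $f$ is $0$, with multiplicity $N-|M|$. By theorem~\ref{thm:RW}(b), $H(L;P,Q)$ is the inner sum in the statement. Up to isomorphism this sum depends only on the type of the point. By lemma~\ref{lem:count} we may therefore replace the sum over $Z_T$ by the sum over $\mathcal M$.
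\end{proof}

\section{Sharpness}

In this section we compare the dimensions of the two ends of our spectral sequences for knots. Put
$$\beta_{N,k}(d)=\sum_{j\ge0}\binom kj\binom{N-k}jd^{\,j}.$$

\begin{cor}\label{cor:bound}
For every knot $K$ and $1\le k\le N$,
$$\dim\KR_N(K^k)\ \ge\ \sum_{M\in\mathcal M}\ \prod_{i=1}^k\dim\rKR_{M_i}(K)\ \ge\ \beta_{N,k}\big(\dim\rKH(K)\big).$$
\end{cor}

\begin{proof}
The first inequality follows from theorem~\ref{thm:main}. If exactly $j$ entries of $M$ exceed $1$, the corresponding product is at least $(\dim\rKH(K))^j$, by \eqref{eq:mono}. There are $\binom kj$ choices for the positions of these entries. The corresponding numbers $M_i-1$ are positive with sum at most $N-k$, which leaves $\binom{N-k}j$ choices.
\end{proof}

Following Wang~\cite{Wa}, let $\cR_N(K^k)$ be the space of homomorphisms from the knot group to $SU(N)$ which send meridians to conjugates of $e^{k\pi i/N}\mathrm{diag}(-\mathrm{Id}_k,\mathrm{Id}_{N-k})$. He described these spaces for two-bridge knots, and he proved that
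\begin{equation}\label{eq:wang}
\KR_N(K^k)\cong H^*(\cR_N(K^k))
\end{equation}
when $K$ is the right-handed trefoil, even with integer coefficients \cite[Theorem 1.2]{Wa}. We need the total Betti number.

\begin{lem}\label{lem:betti}
If $K$ is a two-bridge knot of determinant $d$, then
$$\dim H^*(\cR_N(K^k);\bC)=\beta_{N,k}(d).$$
\end{lem}

\begin{proof}
Twisting by a character, we may instead consider the representations in $U(N)$ which send meridians to involutions with a $k$-dimensional $(-1)$-eigenspace. They factor through the quotient of the knot group by the squares of the meridians, which is dihedral of order $2d$. Besides the trivial and the sign representation, this group has $n=(d-1)/2$ irreducible representations. Each has dimension two, and a reflection acts on it with eigenvalues $1$ and $-1$. Let $j_1,\dots,j_n$ be their multiplicities and let $j=\sum j_r$. Then $\cR_N(K^k)$ is the disjoint union, over all choices with $j\le\min(k,N-k)$, of the spaces $U(N)/H$, where
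$$H=U(k-j)\times U(N-k-j)\times\prod_rU(j_r)$$
and $U(j_r)$ is embedded diagonally in $U(j_r)\times U(j_r)$.

By Cartan's theorem~\cite{Ca}, $H^*(U(N)/H;\bC)\cong\Tor^R(\bC,S)$, where $S=H^*(BH;\bC)$. Here $S$ is the polynomial ring in the $\nu=N-j$ coefficients of monic polynomials $P_-,P_+,W_1,\dots,W_n$ of degrees $k-j,\,N-k-j,\,j_1,\dots,j_n$. The map $R\to S$ is given by
$$f=P_-P_+W^2,\qquad W=W_1\cdots W_n=X^j+w_1X^{j-1}+\cdots+w_j.$$
The Tor group is the Koszul homology of $e_1,\dots,e_N\in S$.

Since $W^2$ divides $f$, we can write
$$Xf'-Nf=W\cdot(g_1X^{\nu-1}+\cdots+g_\nu)$$
with $g_s\in S$. Comparing coefficients gives $-se_s=g_s+w_1g_{s-1}+w_2g_{s-2}+\cdots$, where $g_s=0$ unless $1\le s\le\nu$. Hence $e_1,\dots,e_\nu$ generate the same ideal as $g_1,\dots,g_\nu$, and this ideal contains all the $e_s$. Its only zero is the origin, so $e_1,\dots,e_\nu$ is a regular sequence. The Koszul complex of $e_1,\dots,e_N$ is isomorphic to that of $e_1,\dots,e_\nu,0,\dots,0$. By the weighted B\'ezout theorem its homology has dimension
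$$2^j\dim S/(e_1,\dots,e_\nu)=\frac{2^j\,(N-j)!}{(k-j)!\,(N-k-j)!\,j_1!\cdots j_n!}.$$
Summing over $j_1,\dots,j_n$, we find that the total Betti number is
$$\sum_j\frac{(d-1)^j\,(N-j)!}{(k-j)!\,(N-k-j)!\,j!}.$$
This is the coefficient of $u^kv^{N-k}$ in
$$\frac1{1-u-v-(d-1)uv}=\frac1{(1-u)(1-v)-duv}=\sum_{j\ge0}\frac{d^{\,j}(uv)^j}{(1-u)^{j+1}(1-v)^{j+1}},$$
and the last expression shows that it equals $\beta_{N,k}(d)$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $0<k<N$.
\begin{enumerate}
\item[(a)] Every non-trivial knot satisfies $\dim\KR_N(K^k)\ge\beta_{N,k}(3)$, with equality if and only if $K$ is a trefoil. For a trefoil the spectral sequence \eqref{eq:C} has no non-zero differentials.
\item[(b)] For the torus knots $T(2,d)$ and $k=1$, none of the spectral sequences \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} has a non-zero differential.
\item[(c)] Every two-bridge knot satisfies $\dim\KR_N(K^k)\ge\dim H^*(\cR_N(K^k);\bC)$.
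\item[(d)] Every non-trivial knot satisfies $\dim\KR_N(K)\ge\dim\KR_{N-1}(K)+3$. In particular, the spectral sequence of Mackaay and Vaz has a non-zero differential for every non-trivial knot.
\end{enumerate}
\end{thm}

\begin{proof}
The number $\dim\rKH(K)$ is odd and at least $\det K$, as one sees by evaluating the Jones polynomial at $1$ and $-1$. Kronheimer and Mrowka~\cite{KM} proved that it is at least the dimension of the instanton knot homology. The latter dimension is odd. It equals $1$ only for the unknot~\cite{KM}, and it equals $3$ only for the trefoils, by Baldwin and Sivek~\cite{BS}. So $\dim\rKH(K)\ge3$ for all non-trivial knots, and $\dim\rKH(K)\ge5$ for those which are not trefoils.

(a) The polynomial $\beta_{N,k}(d)$ is strictly increasing for $d>0$. So corollary~\ref{cor:bound} gives the inequality, and it is strict unless $K$ is a trefoil. For the right-handed trefoil, \eqref{eq:wang} and lemma~\ref{lem:betti} give $\dim\KR_N(K^k)=\beta_{N,k}(3)$. Taking the mirror image dualizes the complex, so the same holds for the left-handed one. Both inequalities in corollary~\ref{cor:bound} are then equalities, which leaves no room for differentials.

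(b) We recall the standard computation (compare \cite{Ra}). Up to shifts, the $sl_N$-complex of $T(2,d)$ is homotopy equivalent to the sum of the homology of the unknot and $(d-1)/2$ copies of
$$\Theta\xrightarrow{\ x-y\ }\Theta,\qquad\Theta=\bC[x,y]\Big/\Big(x^N,\ \sum_{i=0}^{N-1}x^iy^{N-1-i}\Big).$$
The cokernel of this map is $\bC[x]/(x^N,Nx^{N-1})$. Hence $\dim\KR_N(T(2,d))=(N-1)d+1$. Since $\dim\rKR_M(T(2,d))\ge d$ for $M\ge2$, each of the three limits is at least as large as the homology it comes from.

(c) Combine corollary~\ref{cor:bound}, lemma~\ref{lem:betti} and $\dim\rKH(K)\ge\det K$.

(d) This follows from theorem~\ref{thm:step}.
\end{proof}

By contrast, for $0<k<N$ every potential with at least two distinct roots loses dimension on the trefoil. Indeed, suppose that the multiplicities of the roots are $N_1,\dots,N_s$ with $s\ge2$. By theorem~\ref{thm:RW}(a) and theorem~\ref{thm:sharp}(a), the deformed homology has dimension $\sum\prod_i\beta_{N_i,k_i}(3)$, summed over $k_1+\cdots+k_s=k$. Now $\beta_{N,k}(3)$ is the sum of $3^{\delta(w)}$ over the words $w$ with $k$ ones and $N-k$ zeros, where $\delta(w)$ counts the zeros immediately followed by a one. Cutting the words into blocks of lengths $N_1,\dots,N_s$ never increases this count, and it decreases it for at least one word.

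\begin{rem}
For $k=1$ the limit in \eqref{eq:C} is optimal for each individual knot, among all deformations $I$ consisting of $N$ distinct points. By \eqref{eq:I0}, the algebra $B/I$ is generated by $x$, so $x$ takes $N$ distinct values on these points. Let $2\le M\le N$. The $(M-2)$-th derivative of $Q$, evaluated at $X=x$, is congruent modulo $I_0$ to a non-zero multiple of $x^{N-M+1}$. Modulo $I$ it is therefore a polynomial in $x$ of degree $N-M+1$. It vanishes at every point where $x$ is a root of $PQ$ of multiplicity at least $M$, so there are at most $N-M+1$ such points. By theorem~\ref{thm:RW}(b) and \eqref{eq:mono}, $\dim H_I(K)\le\sum_{M=1}^N\dim\rKR_M(K)$.
\end{rem}

\begin{rem}
Theorems~\ref{thm:sl3} and~\ref{thm:step} need a restriction on the characteristic. Over the field with two elements, the complex in the proof of theorem~\ref{thm:sharp}(b) shows that the $sl_2$- and $sl_3$-homologies of the trefoil have dimensions $6$ and $7$.
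\end{rem}

\begin{rem}
We have not settled the following two questions. Can $\rKH(K)$ in \eqref{eq:B} be replaced by $\rKR_N(K)$? This is trivially so for $N=2$, and it is theorem~\ref{thm:sl3} for $N=3$. Is the inequality in theorem~\ref{thm:sharp}(c) an equality for all two-bridge knots and all colors?
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} J.~A. Baldwin and S.~Sivek, \emph{Khovanov homology detects the trefoils}, Duke Math. J. 171 (2022), 885--956.

\bibitem{Ca} H.~Cartan, \emph{La transgression dans un groupe de Lie et dans un espace fibr\'e principal}, Colloque de topologie (espaces fibr\'es), Bruxelles, 1950, 57--71.

\bibitem{ETW} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich, \emph{Functoriality of colored link homologies}, Proc. London Math. Soc. 117 (2018), 996--1040.

\bibitem{Go} B.~Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem{Kh} M.~Khovanov, \emph{$sl(3)$ link homology}, Algebr. Geom. Topol. 4 (2004), 1045--1081.

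\bibitem{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008), 1--91.

\bibitem{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011), 97--208.

\bibitem{Lee} E.~S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005), 554--586.

\bibitem{Lew} L.~Lewark, \emph{Rasmussen's spectral sequences and the $\mathfrak{sl}_N$-concordance invariants}, Adv. Math. 260 (2014), 59--83.

\bibitem{LL} L.~Lewark and A.~Lobb, \emph{New quantum obstructions to sliceness}, Proc. London Math. Soc. 112 (2016), 81--114.

\bibitem{MV} M.~Mackaay and P.~Vaz, \emph{The universal $sl_3$-link homology}, Algebr. Geom. Topol. 7 (2007), 1135--1169.

\bibitem{MV2} M.~Mackaay and P.~Vaz, \emph{The foam and the matrix factorization $sl_3$ link homologies are equivalent}, Algebr. Geom. Topol. 8 (2008), 309--342.

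\bibitem{QR} H.~Queffelec and D.~E.~V. Rose, \emph{The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality}, Adv. Math. 302 (2016), 1251--1339.

\bibitem{Ra} J.~Rasmussen, \emph{Khovanov--Rozansky homology of two-bridge knots and links}, Duke Math. J. 136 (2007), 551--583.

\bibitem{RoW} L.-H. Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. 11 (2020), 411--487.

\bibitem{RW} D.~E.~V. Rose and P.~Wedrich, \emph{Deformations of colored $\mathfrak{sl}_N$ link homologies via foams}, Geom. Topol. 20 (2016), 3431--3517.

\bibitem{Wa} J.~Wang, \emph{Colored $sl(N)$ homology and $SU(N)$ representations}, arXiv:2211.08409.

\bibitem{We} P.~Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, Adv. Math. 353 (2019), 471--525.

\end{thebibliography}

\end{document}
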